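\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\jac}{\operatorname{Jac}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title[Function fields of curves and the inverse Galois problem]
{Hilbert's tenth problem for function fields of curves and the
inverse Galois problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

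\maketitle

Let $K$ be a field. A subset of $K^n$ is {\it diophantine} if it is the
projection of the solution set of a system of polynomial equations
over $K$. {\it Hilbert's tenth problem for $\C(t)$} asks for an algorithm
that decides whether a polynomial
$$
P\in \Z[t][y_1,\dots,y_n]
$$
has a zero in $\C(t)^n$. No such algorithm exists for $\R(t)$ \cite{den}
or for $\C(t_1,t_2)$ \cite{kr}. The case of $\C(t)$ is open.

Koll\'ar \cite{kol} proved that a diophantine subset of $\C(t)$ of infinite
dimension always comes from a rationally connected variety, and he deduced
that $\C[t]$ is not diophantine. Rationally connected varieties over $\C(t)$
have points, so the difficulty of the decision problem lies with the
small diophantine sets, about which his theorem gives no information.

The aim of this paper is to show that these small sets contain a large part
of the Galois theory of $\Q$. This happens although the constant field is
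algebraically closed and the absolute Galois group of $\C(t)$ is free.
We start with two consequences of the main theorem.

\begin{cor}\label{igp.cor}
For every finite group $G$ one can compute a polynomial
$P_G\in \Z[t][y_1,\dots,y_n]$ such that $P_G$ has a zero in $\C(t)^n$ iff
$G$ is the Galois group of a totally real extension of $\Q$.
\end{cor}

Thus a positive solution of Hilbert's tenth problem for $\C(t)$ would
decide, for every given $G$, the totally real inverse Galois problem.
When all groups are considered together, total reality is no restriction.

\begin{cor}\label{all.cor}
Every finite group is a Galois group over $\Q$ iff every $P_G$ has a zero
over $\C(t)$.
\end{cor}

The theorem also lets us prescribe a subfield of the extension and finitely
many of its completions.

\begin{say}[Embedding problems]\label{emb.say}
Let $\Qb\subset\C$ be the field of algebraic numbers and set
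$\mathcal G=\gal(\Qb/\Q)$. For each prime $p$ fix an embedding
$\Qb\to\Qb_p$. This makes $\mathcal G_p=\gal(\Qb_p/\Q_p)$ a subgroup of
$\mathcal G$. A {\it real embedding problem} $\mathcal E$ consists of
\begin{enumerate}
\item a finite, totally real Galois extension $F/\Q$ with group $\Delta$,
\item a surjection of finite groups $\pi:\Gamma\to\Delta$, and
\item a finite set $S$ of primes and, for $p\in S$, a continuous homomorphism
$\rho_p:\mathcal G_p\to\Gamma$ that lifts $\mathcal G_p\to\Delta$.
\end{enumerate}
These are finite data. A {\it solution} is a continuous homomorphism
$\rho:\mathcal G\to\Gamma$ that lifts $\mathcal G\to\Delta$, is trivial on
complex conjugation, and whose restriction to $\mathcal G_p$ is conjugate to
$\rho_p$ by an element of $\ker\pi$ for every $p\in S$. A solution is
{\it proper} if it is surjective.
\end{say}

\begin{thm}\label{main.thm}
Let $k$ be an algebraically closed field of characteristic $0$ and $K$ a finite
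extension of $k(t)$. There is an algorithm that assigns to each real embedding
problem $\mathcal E$ two (possibly reducible) affine varieties
$X_{\mathcal E}$ and $X'_{\mathcal E}$ over $\Q(t)$ such that
\begin{enumerate}
\item $X_{\mathcal E}(K)\neq\emptyset$ iff $\mathcal E$ has a solution, and
\item $X'_{\mathcal E}(K)\neq\emptyset$ iff $\mathcal E$ has a proper solution.
\end{enumerate}
The algorithm depends only on the genus of $K$ and on $[K:k(t)]$.
\end{thm}

\begin{say}[Proof of (\ref{igp.cor}) and (\ref{all.cor})]
Apply (\ref{main.thm}.2) with $K=\C(t)$, $F=\Q$, $\Gamma=G$ and $S=\emptyset$.
Over $\C(t)$ two equations $f=g=0$ can be replaced by $f^2-tg^2=0$.
Repeating this and clearing denominators gives $P_G$.

For (\ref{all.cor}) we use an observation of Serre; see \cite{km}.
Write $G=\Phi/R$ with $\Phi$ free of finite rank, and let
$\tilde G=\Phi/R^2[R,R]$, a finite group. Suppose that $x\in\Phi$ has order $2$
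in $G$. The group $\langle R,x\rangle$ is free, so its quotient map onto
$\langle R,x\rangle/R=\Z/2$ lifts to $\Z/4$. The lift kills $R^2[R,R]$ but not
$x^2$. Hence every involution of $\tilde G$ maps to $1\in G$, and any
$\tilde G$-extension of $\Q$ contains a totally real $G$-extension. \qed
\end{say}

\begin{say}[Earlier work]
It has been known for some time that elliptic curves give nontrivial
definable sets of constants in $\C(t)$, such as the set of singular moduli
and the isogeny relation. These are discussed by Scanlon \cite{sca}, who
shows that $\C$ with a predicate for the singular moduli is decidable.
Dembner and Franklin \cite{df} observed that the action of an isogeny of
elliptic curves on the $N$-torsion is also definable, and deduced that $\C(t)$
has the strict order property; see also \cite{cfty}. Proposition \ref{hom.prop}
below extends their observation to abelian varieties.

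Our second ingredient is the action of a unitary group of signature $(n,1)$ on
an exterior square. The resulting families of abelian varieties go back to
Satake \cite{sat}.

Properness is a negative condition, so at first sight it is not diophantine.
We express it through the vanishing of a reciprocity obstruction. Poonen
\cite{poo} used an idea of this kind to define the nonsquares in a number
field; see also \cite{dit}. Our obstruction is a twist of Wang's counterexample
to Grunwald's theorem \cite{wan}.
\end{say}

\begin{say}[What remains open]
Theorem \ref{main.thm} does not settle Hilbert's tenth problem for $\C(t)$.
No algorithm for general embedding problems is known, but one is expected
to exist, since the Brauer--Manin obstruction is conjectured to be the only
one. See \cite{har} for this conjecture and \cite{dem} for solvable groups.
What the theorem shows is that any decision procedure for $\C(t)$ contains
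such an algorithm.

Total reality enters our proof because the endomorphisms of an abelian variety
carry a positive involution. We do not see how to avoid this.
\end{say}

\begin{ques}
Does Theorem \ref{main.thm} hold for embedding problems with no condition on
complex conjugation?
\end{ques}

\begin{say}[Lifting problems]\label{lift.say}
The link between Galois groups and function fields is the following notion.
A {\it lifting problem} consists of a quasi-projective $\Qb$-variety $T$, an
integer $N\geq1$, finitely many pairs $A_i,B_i$ of projective abelian schemes
over $T$, and $T$-homomorphisms $\mu_i:A_i[N]\to B_i[N]$.
A point $\tau\in T(k)$ is a {\it solution} if every $\mu_{i,\tau}$ is the
restriction of a homomorphism $A_{i,\tau}\to B_{i,\tau}$.

The solutions form a countable union of constructible sets defined over $\Qb$.
Thus solvability does not depend on the algebraically closed field
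$k\supset\Qb$, and it is invariant under $\mathcal G$.

The proof of (\ref{main.thm}) consists of three reductions. The first is Galois
cohomology, the second is Hodge theory, and only the third involves $K$.
\end{say}

\begin{prop}\label{proper.prop}
Given a real embedding problem $\mathcal E$, one can compute finitely many real
embedding problems $\mathcal E_i$ such that $\mathcal E$ has a proper solution iff
one of the $\mathcal E_i$ has a solution.
\end{prop}

\begin{prop}\label{ball.prop}
Given a real embedding problem $\mathcal E$ with $S\neq\emptyset$, one can
compute a lifting problem that has a solution iff $\mathcal E$ has one.
\end{prop}

\begin{prop}\label{hom.prop}
Let $K$ be as in (\ref{main.thm}). On each affine chart of $T$, the solutions in
$T(k)$ of a lifting problem form a diophantine set over $K$. Its equations have
coefficients in $\Qb(t)$, and they can be computed from the lifting problem,
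the genus of $K$ and $[K:k(t)]$.
\end{prop}

\begin{say}[Proof of (\ref{hom.prop})]
The constants are diophantine in $K$: if the Fermat curve $x^n+y^n=1$ has larger
genus than $K$, then its $K$-points are constant. Hence constructible sets of
constants are diophantine. Since diophantine sets are closed under finite unions,
intersections and projections, it is enough to treat one triple $(A,B,\mu)$,
and we may replace $T$ by any finite union of varieties that maps onto it.

Assume that $A\subset\PP^r_T$ has fibers of dimension $g\geq 1$ and degree $a$.
By Riemann--Roch, $g$ divides $a$. Set $e=[K:k(t)]$ and $d=e!\cdot a/g$.
After changing $T$ we may assume that we are given
\begin{enumerate}
\item a family of smooth curves $C\subset A$ that are linear sections,
\item a finite morphism $C\to\PP^1_T$, for instance a linear projection, and
\item an extension $\mu':A[dN]\to B[dN]$ of $\mu$.
\end{enumerate}
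We arrange that every extension $\mu'$ occurs over every point of the
original $T$. Put
$$
Y=(A\times_T B)/(\mbox{graph of }\mu'),\qquad
f:Y\to A,\quad f(x,y)=dN\cdot x.
$$
For $\tau\in T(k)$, the second datum makes $k(C_\tau)$ a finite extension of
$k(t)$. Let $X_\tau$ be the Weil restriction to $k(t)$ of the fiber of $f$ over
the generic point of $C_\tau$. The $X_\tau$ are the fibers of a projective family
over $T\times\spec\Qb(t)$, whose equations can be computed. So the set of those
$\tau\in T(k)$ for which $X_\tau(K)\neq\emptyset$ is diophantine.
We compare it with the solution set, and drop $\tau$ from the notation.

If $\phi:A\to B$ restricts to $\mu'$, then the graph of $\phi$ descends to a
section of $f$. Hence $X(K)\neq\emptyset$.

Conversely, assume that $X(K)\neq\emptyset$. A factor of $k(C)\otimes_{k(t)}K$
gives a smooth projective curve $C'\to C$ of degree $e'\leq e$ such that
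$\nu:C'\to A$ lifts to $Y$. Then $\nu_*:\jac(C')\to A$ also lifts to $Y$.
Consider the composite
$$
A\longrightarrow A^\vee\stackrel{\nu^*}{\longrightarrow}\jac(C')
\stackrel{\nu_*}{\longrightarrow}A,
$$
where the first map is the hyperplane polarization. It is multiplication by
$\pm e'a/g$ by \cite[5.4.7 and 11.6.1]{bl}. We get a homomorphism $s:A\to Y$
with $f\circ s=d$.

For the rest we may assume that $k=\C$. Scaling by $dN$ identifies
$$
H_1(Y,\Z)=\{(x,y)\in H_1(A,\Z)\oplus H_1(B,\Z): y\equiv\mu'x \bmod dN\},
$$
and $f$ becomes the first projection. Thus $s(x)=(dx,\psi x)$ for some
$\psi\in\Hom(A,B)$ with $\psi\equiv d\mu'\bmod dN$. So $\psi/d$ is a homomorphism,
and it restricts to $\mu$ on $A[N]$.

The two implications show that the image of our diophantine set in the original
$T$ is exactly the solution set. \qed
\end{say}

\begin{say}[Two abelian varieties over a ball]\label{ball.say}
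We now prepare the proof of (\ref{ball.prop}). Choose a cyclic quintic field
that is not contained in $F$. Adjoin it to $F$, and replace $\Gamma$ and $\Delta$
by their products with $\Z/5$. The $\rho_p$ and the solutions extend uniquely,
so this does not change the problem. Let $\Gamma^*\subset\Gamma$ be the set of
elements with nonzero component in $\Z/5$. Note that $|\Delta|\geq5$ and that
$\pi(\gamma)\neq\pi(\gamma)^{-1}$ for $\gamma\in\Gamma^*$.

Choose an imaginary quadratic field $E\subset\Qb$ in which every $p\in S$ splits.
Then $\mathcal G_p\subset\mathcal G_E:=\gal(\Qb/E)$ for $p\in S$. Set $M=FE$ and
$m=|\ker\pi|$. Choose $a\in F$ that is negative under the inclusion $F\subset\R$
and positive under all other embeddings. Let
$$
V=M^{m+1},\qquad h=\langle a,1,\dots,1\rangle,\qquad W={\textstyle\bigwedge^2_E}V,
$$
where $h$ is a hermitian form for $M/F$. Its unitary group, viewed as an algebraic
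group over $\Q$, is denoted by $U$.

Write $V\otimes_\Q\Qb=V^+\oplus V^-$, where $E$ acts on $V^+$ through the inclusion
$E\subset\Qb$ and on $V^-$ through its conjugate. Decompose $W$ in the same way. Then
$$
V^+={\textstyle\bigoplus_{\delta\in\Delta}}V_\delta
\quad\mbox{and}\quad W^+={\textstyle\bigwedge^2}V^+,
$$
where $F$ acts on $V_\delta$ through $\delta$. An element $\sigma\in\mathcal G_E$
maps $V_\delta$ to $V_{\sigma\delta}$. We keep these names after extending
scalars to $\C$ or to $\Qb_p$.

The form $\tr_{M/E}h$ and its exterior square are hermitian forms on $V$ and $W$.
Their imaginary parts, suitably scaled, are rational symplectic forms. These put
$V^-$ in duality with $V^+$ and $W^-$ in duality with $W^+$. Fix self-dual
lattices $V_\Z\subset V$ and $W_\Z\subset W$.

Let $\BB$ be the $m$-dimensional ball of negative lines in the complex vector
space $V_1$. For $\ell\in\BB$ define involutions $\epsilon_\ell$ of $V\otimes\C$
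and of $W\otimes\C$ as follows.
\begin{enumerate}
\item On $V^+$ it is $-1$ on $\ell$ and $+1$ on $\ell^\perp$.
\item On $W^+$ it is $-1$ on $\ell\wedge\ell^\perp$ and $+1$ on
$\bigwedge^2\ell^\perp$.
\item On $V^-$ and $W^-$ it is minus the transpose of the above.
\end{enumerate}
Then $\sqrt{-1}\cdot\epsilon_\ell$ is a complex structure on $V\otimes\R$ and on
$W\otimes\R$. In (1) and (2), the hermitian form is negative definite on the
$(-1)$-eigenspace and positive definite on the $(+1)$-eigenspace. Hence the
symplectic forms, with the right sign, are polarizations. We obtain principally
polarized abelian varieties
$$
A_\ell=(V\otimes\R)/V_\Z\quad\mbox{and}\quad A'_\ell=(W\otimes\R)/W_\Z.
$$
Their $N$-torsion subgroups are identified with $V_\Z/N$ and $W_\Z/N$.
Finally, let $A_0=(\C/\mathcal O_E)^{|\Delta|}$, so that
$H_1(A_0,\Q)=E^{|\Delta|}$.
\end{say}

\begin{say}[Admissible tuples]\label{adm.say}
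Let $I=\Gamma\sqcup\Delta$, with its left $\Gamma$-action, and extend $\pi$ to
$I\to\Delta$ by the identity on $\Delta$. Each fiber has $m+1$ elements.
For $p\in S$ consider tuples $z=\bigl(u,j,(w_\gamma)_{\gamma\in\Gamma^*}\bigr)$ of
$\Q_p$-linear maps
$$
u:V\otimes\Q_p\to V\otimes\Q_p,\qquad
j:E^{|\Delta|}\otimes\Q_p\to V\otimes\Q_p,\qquad
w_\gamma:\Q_p^{2|\Gamma|}\to W\otimes\Q_p.
$$
Over $\Qb_p$, let $u_\delta:V_\delta\to V_\delta$ be the diagonal blocks of $u$.
Call $z$ {\it admissible} if the $w_\gamma$ are injective, each $u_\delta$ has
distinct eigenvalues, and the eigenlines can be labeled as
$e_x\subset V_{\pi(x)}$, $x\in I$, so that the following hold over $\Qb_p$.
\begin{enumerate}
\item $\sigma(e_x)=e_{\rho_p(\sigma)x}$ for $\sigma\in\mathcal G_p$ and $x\in I$.
\item For $x\in\Delta$, the $e_x$-component of $j$ is nonzero.
\item For $x\in\Gamma$ and $\gamma\in\Gamma^*$, the
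$(e_x\wedge e_{x\gamma})$-component of $w_\gamma$ is nonzero.
\item For $\gamma\in\Gamma^*$ and distinct $x,y\in\Gamma$ with
$x^{-1}y\neq\gamma^{\pm1}$, the line $e_x\wedge e_y$ is not contained in
$\im w_\gamma$.
\end{enumerate}
Here components are taken along the other coordinate lines and along $V^-$,
respectively $W^-$. Admissibility does not depend on the choice of a basis in the
source of $w_\gamma$. It is an open condition in the $p$-adic topology. Indeed, the
eigenlines vary continuously, and the Galois action on them is locally constant
by Krasner's lemma.

We single out one admissible tuple. Let $L_p$ be the \'etale $(F\otimes\Q_p)$-algebra
whose set of $\Qb_p$-points is $I$, with Galois action given by $\rho_p$.
Since $p$ splits in $E$, the space $V\otimes\Q_p$ is the sum of
$V_p^+:=V\otimes_E\Q_p$ and its dual, and
$$
U(\Q_p)=\operatorname{GL}_{F\otimes\Q_p}(V_p^+).\eqno{(\ref{adm.say}.5)}
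$$
Choose an $(F\otimes\Q_p)$-linear isomorphism $V_p^+\cong L_p$. Then $L_p$ acts on
$V\otimes\Q_p$ by $h$-self-adjoint operators, and its eigenlines in $V^+$ are
labeled by $I$. The span of the lines $e_x$ for $x\in\Delta$, together with their
duals, is defined over $\Q_p$. Call it $V_{0,p}$. Similarly, the lines
$e_x\wedge e_{x\gamma}$ for $x\in\Gamma$, together with their duals, span a
subspace $W_{\gamma,p}\subset W\otimes\Q_p$. It has dimension $2|\Gamma|$ and the
symplectic form is nondegenerate on it.

Let $u_p$ be a generator of the $\Q_p$-algebra $L_p$, let $j_p$ be an $E$-linear
isomorphism onto $V_{0,p}$, and let $w_{\gamma,p}$ be an isomorphism onto
$W_{\gamma,p}$. After scaling, these maps are integral. They form an admissible
tuple $z_p$.

Choose $N$, with the elements of $S$ as its prime factors, such that for each
$p\in S$ every integral tuple congruent to $z_p$ modulo $N$ is admissible.
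The entries of $z_p$ can be taken to be algebraic over $\Q$, and the theory of
$\Q_p$ is decidable \cite{ak}, so such an $N$ can be found by search.
The reductions of the $z_p$ combine to maps
$\bar u,\bar\jmath,\bar w_\gamma$ over $\Z/N$. Let $b_\gamma$ be the product over
$p\in S$ of the $p$-parts of the discriminants of the symplectic lattices
$w_{\gamma,p}\bigl(\Z_p^{2|\Gamma|}\bigr)$.
\end{say}

\begin{say}[Proof of (\ref{ball.prop})]
The base $T$ of our lifting problem is a product. Its first factor parametrizes
the pairs $(A_\ell,A'_\ell)$, $\ell\in\BB$, with their markings of the $N$-torsion.
This is a projective variety, and it can be computed by (\ref{comp.lem}).
For each $\gamma\in\Gamma^*$ there is one more factor. It parametrizes all abelian
varieties $B_\gamma$ of dimension $|\Gamma|$ with a polarization of degree
$b_\gamma$ (as an isogeny), a projective embedding by its third power, and a
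basis of $B_\gamma[N]$. This is a variety obtained effectively from a Hilbert
scheme. The maps to be lifted are
$$
\bar u:A_\ell[N]\to A_\ell[N],\qquad
\bar\jmath:A_0[N]\to A_\ell[N],\qquad
\bar w_\gamma:B_\gamma[N]\to A'_\ell[N].
$$

\medskip
{\it From $\mathcal E$ to the lifting problem.}
Let $\rho$ be a solution of $\mathcal E$, and let $L$ be the \'etale $F$-algebra whose
set of $\Qb$-points is $I$, with Galois action given by $\rho$. It is totally real,
and the subset $\Delta\subset I$ gives a direct factor $F$. Choose
$\lambda\in L^\times$ that is negative at the point $1\in\Gamma$ and positive at
all other points of $I$. The hermitian form $\tr_{L\otimes E/M}(\lambda x\bar y)$ on
$L\otimes E$ has the same rank and signatures as $h$. We can make the two
determinants equal by multiplying the $F$-component of $\lambda$ by a totally
positive element. (This is the reason for including $\Delta$ in $I$.)
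Hermitian forms for $M/F$ are classified by rank, determinant and signatures
\cite{lan}, so the two forms are isometric. Thus $L$ acts on $V$ by self-adjoint
$M$-linear operators, with eigenlines $e_x\subset V_{\pi(x)}$.

As in (\ref{adm.say}), these lines define $E$-subspaces $V_0\subset V$ and
$W_\gamma\subset W$. Left translation on $I$ by an element of $\ker\pi$ fixes
$\Delta$ and permutes the pairs $(x,x\gamma)$. So the local conditions on $\rho$
and (\ref{adm.say}.5) give $g_p\in U(\Q_p)$ that carries $L_p$, $V_{0,p}$ and
$W_{\gamma,p}$ to $L\otimes\Q_p$, $V_0\otimes\Q_p$ and $W_\gamma\otimes\Q_p$.
The group $U$ is a rational variety by the Cayley transform, so it satisfies weak
approximation. Conjugating the action of $L$ by an element of $U(\Q)$, we may
assume that every $g_p$ preserves both lattices and is congruent to $1$ modulo $N$.

Let $\ell=e_1$, where $1\in\Gamma$. The lines $e_x$ are mutually orthogonal and
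$\ell$ is negative. Thus $\ell\in\BB$, and $\epsilon_\ell$ is diagonal with respect to
the lines $e_x$ and $e_x\wedge e_y$. It follows that $L$ acts by endomorphisms of the
Hodge structure $V$, that every $E$-linear map $H_1(A_0,\Q)\to V_0$ is a morphism of
Hodge structures, and that $W_\gamma$ is a Hodge substructure of $W$.

Approximate the $g_pu_pg_p^{-1}$ by one element of $L$, and the $g_pj_p$ by one
$E$-linear map to $V_0$. Choose a lattice in $W_\gamma$ that equals
$g_pw_{\gamma,p}\bigl(\Z_p^{2|\Gamma|}\bigr)$ at $p\in S$ and is self-dual at the
other primes. It defines an abelian variety $B_\gamma$ with a polarization of
degree $b_\gamma$, a basis of $B_\gamma[N]$, and an inclusion
$H_1(B_\gamma,\Q)\subset W$. All of these maps are integral at $S$ and have the
required reductions modulo $N$. After multiplication by a suitable integer that is
congruent to $1$ modulo $N$, they become homomorphisms of abelian varieties.
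This solves the lifting problem.

\medskip
{\it From the lifting problem to $\mathcal E$.}
Take a solution over $\C$. It gives a point $\ell\in\BB$ and morphisms of rational
Hodge structures $u,j,w_\gamma$. By the choice of $N$, this tuple is admissible at
every $p\in S$. The eigenlines of the $u_\delta$ are defined over $\Qb$ and are
permuted by $\mathcal G_E$. Each $p\in S$ provides a labeling $x_p$ of these lines
by $I$. We show that, on one Galois orbit, the labelings fit together.

Since $u$ commutes with $\epsilon_\ell$, so do the blocks $u_\delta$. Hence $\ell$ is
one of the eigenlines, and the others span $\ell^\perp$. In particular
$\epsilon_\ell$ is defined over $\Qb$. Let $\Omega$ be the $\mathcal G_E$-orbit of
$\ell$. It has a member in every $V_\delta$, so $|\Omega|\geq5$.
For $\omega=\sigma(\ell)\in\Omega$ put $\epsilon_\omega=\sigma(\epsilon_\ell)$.
On $V^+$ this is $-1$ on $\omega$ and $+1$ on the other eigenlines. On $W^+$ it is
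$-1$ on the wedges that involve $\omega$ and $+1$ on the others. On the dual lines
in $V^-$ and $W^-$ the signs are reversed. The $\epsilon_\omega$ commute, and each
of them preserves every rational Hodge substructure.

The Hodge decomposition of $H_1(A_0)$ is defined over $E$. Therefore all the
$\epsilon_\omega$ agree on the image of $j$. They do not all agree on any line in
$\Omega$, so the component of $j$ along such a line is zero. By (\ref{adm.say}.2),
we conclude that $x_p(\Omega)\subset\Gamma$.

Let $\omega\neq\omega'$ be in $\Omega$. On the line $\omega\wedge\omega'$ exactly two
of our involutions, $\epsilon_\omega$ and $\epsilon_{\omega'}$, act by $-1$. No other
coordinate line of $W^+$ has these signs. On a coordinate line of $W^-$, at least
$|\Omega|-2\geq3$ of the involutions act by $-1$. So $\omega\wedge\omega'$ is a full
joint eigenspace. Consequently it lies in $\im w_\gamma$ as soon as $w_\gamma$ has a
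nonzero component along it. With (\ref{adm.say}.3--4) this gives
$$
\omega\wedge\omega'\subset\im w_\gamma
\quad\Longleftrightarrow\quad
x_p(\omega)^{-1}x_p(\omega')=\gamma^{\pm1}.\eqno{(*)}
$$
The left hand side does not involve $p$ and is invariant under $\mathcal G_E$.

We claim that $c(\omega,\omega'):=x_p(\omega)^{-1}x_p(\omega')$ also has these two
properties. Let $\omega\subset V_\delta$ and $\omega'\subset V_{\delta'}$. If $\delta$
and $\delta'$ have different components in $\Z/5$, then by $(*)$ the element
$c(\omega,\omega')$ is the only $\gamma\in\pi^{-1}(\delta^{-1}\delta')$ such that
$\omega\wedge\omega'\subset\im w_\gamma$. This proves the claim for such pairs.
In general, choose $\omega''\in\Omega$ whose component in $\Z/5$ differs from both,
and use $c(\omega,\omega')=c(\omega,\omega'')c(\omega'',\omega')$.

Define $\rho:\mathcal G_E\to\Gamma$ by $\rho(\sigma)=c(\ell,\sigma\ell)$. This is a
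continuous homomorphism, because
$$
\rho(\sigma\sigma')=c(\ell,\sigma\ell)\,c(\sigma\ell,\sigma\sigma'\ell)
=\rho(\sigma)\rho(\sigma').
$$
Since $\ell\subset V_1$, the map $\rho$ lifts $\mathcal G_E\to\Delta$, and
$x_p(\ell)\in\ker\pi$. For $\sigma\in\mathcal G_p$, condition (\ref{adm.say}.1) gives
$$
\rho(\sigma)=x_p(\ell)^{-1}\rho_p(\sigma)\,x_p(\ell).
$$

It remains to pass from $E$ to $\Q$. Let $D$ be the algebra of $M$-linear
endomorphisms of the rational Hodge structure $V$. It is stable under the Rosati
involution, which is positive and coincides on $D$ with the $h$-adjoint.
In particular $D$ is semisimple. Its action on $\ell$ is a homomorphism
$\chi:D\to\C$ that turns the involution into complex conjugation. So $\chi(D)$ is a
field with a nontrivial positive involution, that is, a CM field. It contains $M$.
It also contains the eigenvalue of $u_1$ on $\ell$, since the $M$-linear part of $u$
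lies in $D$. This eigenvalue is simple, hence $\ell$ is defined over $\chi(D)$.

The compositum of all CM fields is $\Q^{\rm tr}E$, where $\Q^{\rm tr}$ is the field
of totally real numbers. Thus $\rho$ factors through
$\gal(\Q^{\rm tr}E/E)\cong\gal(\Q^{\rm tr}/\Q)$. The resulting homomorphism
$\mathcal G\to\Gamma$ is a solution of $\mathcal E$. \qed
\end{say}

\begin{say}[A twisted Wang class]\label{wang.say}
Let $(\Z/8)^\times=\langle-1,5\rangle$ act on $\Z/8$ by multiplication. A cocycle is
determined by its values at $-1$ and at $5$. The possible pairs of values form
$2\Z/8\Z\times4\Z/8\Z$, and the coboundaries are the pairs $(-2x,4x)$. Hence
$$
H^1\bigl((\Z/8)^\times,\Z/8\bigr)\cong\Z/2,
$$
with generator $(0,4)$. Its values at $-1$, $5$ and $3$ are $0$, $4$ and $4$.
These are multiples of $-1-1$, $5-1$ and $3-1$ respectively, so the generator
vanishes on every cyclic subgroup.

Let $q$ be an odd prime and $F_0$ a cyclic field of degree $q$ in which $2$ is inert.
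(Take a subfield of $\Q(\zeta_n)$, where $n\equiv1\bmod q$ is a prime modulo which $2$
is not a $q$th power.) The completion $F_{0,2}$ has $2^{q+2}\geq32$ square classes,
and $\Q_2$ has $8$. So there are $a,b\in F_0$, with $a$ totally negative and $b$ totally
positive, that are independent in $F_{0,2}^\times$ modulo squares and $\Q_2^\times$.
Let $\chi_a,\chi_b$ be their quadratic characters with values in $\Z/2$, and set
$$
\psi=(-1)^{\chi_a}5^{\chi_b}:\gal(\Qb/F_0)\to(\Z/8)^\times.
$$
Let $R$ be $\Z/8$ with Galois action $\psi$, let $R^\vee=\Hom(R,\mu_8)$, and let
$\alpha\in H^1(F_0,R)$ be the inflation of the above generator. They have the
following properties.
\begin{enumerate}
\item Every complex conjugation acts trivially on $R^\vee$.
\item $\alpha$ is locally zero at the real places and at the finite places where
$\psi$ is unramified.
\item If $k'/\Q_2$ is Galois of degree prime to $q$, then $\psi$ is surjective on the
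Galois group of $k'F_{0,2}$, and $\alpha$ is nonzero over this field.
\end{enumerate}
For (1), note that a complex conjugation acts by $-1$ on both $R$ and $\mu_8$.
In (2) the decomposition groups have cyclic image under $\psi$. For (3), note that all
quadratic subextensions of $k'F_{0,2}/F_{0,2}$ come from $\Q_2$, and that inflation is
injective on $H^1$.

We use two duality theorems \cite[I.2.3, I.4.10 and I.9.8]{mil}. Over a $p$-adic field,
cup product is a perfect pairing between $H^1(R^\vee)$ and $H^1(R)$. Over a number field
$L$ with a finite set of places $\Sigma$, an element of
$\bigoplus_{v\in\Sigma}H^1(L_v,R^\vee)$ comes from $H^1(L,R^\vee)$ iff it is orthogonal
to every class in $H^1(L,R)$ that is locally zero outside $\Sigma$.
\end{say}

\begin{say}[Proof of (\ref{proper.prop})]
Apply (\ref{wang.say}) with an odd prime $q$ that does not divide $|\Gamma|$. For any
prime $p$ there are only finitely many possibilities for $\rho_p$, and they can be
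listed. Treating each in turn, we may assume that $S$ contains $2$ and all primes over
which $\psi$ ramifies.

Let $P$ be the $\mathcal G$-module induced from $R^\vee$. By (\ref{wang.say}.1) it is
split by a totally real Galois number field $\tilde F\supset F$. Set
$\Gamma_1=\Gamma\times_\Delta\gal(\tilde F/\Q)$. Lifting $\mathcal G\to\Delta$ to
$\Gamma$ is the same as lifting $\mathcal G\to\gal(\tilde F/\Q)$ to $\Gamma_1$.
Let $Q$ be the group of all maps $\Gamma\to P$, with the natural action of $\Gamma_1$
on source and target.

For a lift $\rho$, let $L_\rho$ be the \'etale $\Q$-algebra attached to the
$\mathcal G$-set $\Gamma$. It is a field iff $\rho$ is surjective. Let $Q_\rho$ denote
$Q$ as a $\mathcal G$-module via $\rho$. By Shapiro's lemma,
$$
H^1(\Q,Q_\rho)=H^1(L_\rho\otimes F_0,R^\vee).
$$
The same holds over $\Q_p$ and $\R$, compatibly with restriction.

Write $L_{\rho_2}\otimes F_0$ as a product of fields $k_0\times\dots\times k_r$.
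By (\ref{wang.say}.3) and local duality, for $i=1,\dots,r$ we can choose
$$
\xi_{2,i}\in H^1(k_0,R^\vee)\oplus\dots\oplus H^1(k_r,R^\vee)
$$
whose pairing with $\alpha$ is $\frac12$ over $k_0$ and over $k_i$, and is $0$ over the
other factors. For odd $p\in S$ set $\xi_{p,i}=0$. Cocycles that represent these classes
lift each $\rho_p$ to a homomorphism
$$
\tilde\rho_p:\mathcal G_p\to\tilde\Gamma:=Q^r\rtimes\Gamma_1.
$$
All of this is a finite computation with local fields. We obtain a real embedding problem
$\tilde{\mathcal E}=(\tilde F,\tilde\Gamma,S,\tilde\rho_p)$.

A solution of $\tilde{\mathcal E}$ exists iff there are a solution $\rho$ of $\mathcal E$
and classes $\xi_1,\dots,\xi_r\in H^1(L_\rho\otimes F_0,R^\vee)$ that vanish at the real
places and restrict to the $\xi_{p,i}$ at $p\in S$. Here $L_\rho\otimes\Q_p$ is identified
with $L_{\rho_p}$ by some element of $\ker\pi$ that conjugates $\rho|_{\mathcal G_p}$ to
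$\rho_p$. We show that such classes exist iff $\rho$ is proper.

Assume that $\rho$ is proper. Then $L:=L_\rho\otimes F_0$ is a field, as $q$ does not
divide $|\Gamma|$. Let $\Sigma$ consist of the real places of $L$ and the places over $S$.
By Chebotarev's theorem, a class in $H^1(L,R)$ that is locally zero outside $\Sigma$ dies
over the splitting field of $R$. It is thus inflated from the image of $\psi$ on
$\gal(\Qb/L)$, which is $(\Z/8)^\times$ by (\ref{wang.say}.3). So it equals $0$ or $\alpha$.
For each $i$, the prescribed local classes pair with $\alpha$ to $\frac12+\frac12=0$ in
$\Q/\Z$. Hence $\xi_i$ exists.

Conversely, assume that the $\xi_i$ exist. Let $L$ be the field factor of
$L_\rho\otimes F_0$ that has $k_0$ as one of its completions. The local invariants of
$\xi_i\cup\alpha$ over $L$ add up to $0$. By (\ref{wang.say}.2) and the choice of the
$\xi_{p,i}$, only $k_0$ and $k_i$ can contribute, and $k_0$ contributes $\frac12$.
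So the factor $k_i$ also belongs to $L$. This holds for every $i$, hence
$L=L_\rho\otimes F_0$. Thus $L_\rho$ is a field and $\rho$ is proper. \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm})]
If $S$ is empty, add one prime $p$ and run through the finitely many choices of $\rho_p$.
By (\ref{ball.prop}) and (\ref{lift.say}), the problem $\mathcal E$ is solvable iff one of
finitely many computable lifting problems has a solution over $k$. By (\ref{hom.prop}),
this holds iff a computable system of equations has a solution in $K$. The coefficients of
the system lie in $\Q(\theta)(t)$ for some algebraic number $\theta$.

Now treat $\theta$ as one more unknown, and add its minimal polynomial to the system.
For each root, the original equations describe a Galois conjugate of our lifting problems,
and solvability is invariant under conjugation. The new system is defined over $\Q(t)$;
it defines $X_{\mathcal E}$. Finally, let $X'_{\mathcal E}$ be the disjoint union of the
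$X_{\mathcal E_i}$, with $\mathcal E_i$ as in (\ref{proper.prop}). \qed
\end{say}

The families in (\ref{ball.say}) were defined analytically. We still have to check that
their equations can be found.

\begin{lem}\label{comp.lem}
Given the data of (\ref{ball.say}) and $N$, one can compute a projective $\Qb$-variety $Z$
and two projective abelian schemes over $Z$ with marked $N$-torsion, whose fibers over
$Z(\C)$ are exactly the marked pairs $(A_\ell,A'_\ell)$ for $\ell\in\BB$.
\end{lem}

Proof. Set $n=8N$. Theta constants of level $n$ embed the quotient of the Siegel upper half
space by the Igusa group of level $(n,2n)$ into a projective space \cite[Ch.~V]{igu}.
Over its image, the universal abelian variety is cut out by Riemann's quadratic equations,
whose coefficients are explicit polynomials in the theta constants. Translations by
$n$-torsion points are given by explicit monomial matrices \cite{mum}.

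Choose symplectic bases of $V_\Z$ and $W_\Z$. The period matrices of $A_\ell$ and $A'_\ell$
are then explicit rational functions of $\ell$ with algebraic coefficients. Their theta
constants, followed by a Segre embedding, give a holomorphic map $\Theta:\BB\to\PP^s$.
It is enough to compute the equations of $Z:=\Theta(\BB)$.

Let $\Lambda\subset U(\Q)$ consist of the elements that act on both lattices through the
Igusa groups. This is an arithmetic group. Since $F\neq\Q$, the form $h$ is definite at some
real place and hence anisotropic. Therefore $\Lambda\backslash\BB$ is compact
\cite[Thm.~4.12]{pr}. The map $\Theta$ factors through this quotient and has discrete
fibers. So $Z$ is an irreducible projective variety of dimension $m$.

Next we bound its degree. Fix a rational point of $\BB$ and enumerate the elements of
$\Lambda$. By cocompactness, finitely many of them already cut out a compact Dirichlet
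polyhedron around this point. Compactness of such a polyhedron can be tested by real
quantifier elimination. So we find a compact ball in $\BB$ that maps onto
$\Lambda\backslash\BB$. Theta constants are modular forms of weight $\frac12$, hence the
hyperplane class pulls back to the class of an explicit invariant K\"ahler form.
Integrating its $m$th power over the compact ball, we get a computable $d$ with
$\deg Z\leq d$.

The negative lines spanned by vectors of $V$ form a dense sequence $\ell_1,\ell_2,\dots$ in
$\BB$. At these points both abelian varieties have complex multiplication, as one sees by
completing the vector to an orthogonal basis of $V$. So $\Theta(\ell_i)$ is an algebraic
point. It can be computed as follows. The period matrix of each of the two varieties is the
only one that is compatible with a known action of a product of CM fields on the symplectic
lattice. Search through principally polarized abelian varieties over $\Qb$ and their
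endomorphisms, computing the integral action on homology by numerical integration, until
this action appears. Each variety so found has finitely many algebraic theta null points of
level $n$, and numerical evaluation of the theta series selects the right one.

Consider the irreducible subvarieties of $\PP^s$ of dimension $m$ and degree at most $d$ that
pass through $\Theta(\ell_1),\dots,\Theta(\ell_i)$. As $i$ grows, they form a decreasing
sequence of closed subsets of a parameter variety of finite type. Since the $\Theta(\ell_i)$
are dense in $Z$, the intersection of these sets is the single point $[Z]$. By the
Noetherian property, one of the sets equals $\{[Z]\}$. Elimination theory detects when this
happens, and it then gives the equations of $Z$ over $\Qb$. \qed

\end{document}
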